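\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{thm:gap}}
\newtheorem*{theoremB}{Theorem \ref{thm:surfaces}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{I}

\numberwithin{equation}{section}

\begin{document}

\title[A local proof of the gap theorem for biharmonic pmc submanifolds]
{A local proof of the gap theorem for biharmonic pmc submanifolds in $\mathbb{S}^n\times\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the gap theorem of Fetcu, Oniciuc and Rosenberg for proper-biharmonic submanifolds with parallel mean curvature vector in $\mathbb{S}^n\times\mathbb{R}$. The proof is pointwise, so it needs neither completeness nor a bound on the second fundamental form, and it gives the optimal constant. The same argument yields their classification of such surfaces.
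\end{abstract}

\maketitle

\section{Introduction}

\textit{Biharmonic maps}, which go back to Eells and Sampson \cite{ES}, are the critical points of the functional $\frac12\int_M|\tau(\psi)|^2\,v_g$, where $\tau(\psi)$ denotes the tension field of a map $\psi:M\to\bar M$. By a computation of Jiang \cite{J}, they are the solutions of
\begin{equation}\label{eq:jiang}
\Delta\tau(\psi)=\trace\bar R(d\psi,\tau(\psi))d\psi,
\end{equation}
with the conventions $\Delta=\trace\nabla^2$ and $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. For the inclusion of a submanifold $\Sigma^m$ with mean curvature vector field $H$, the tension field is $mH$. The submanifold is called \textit{proper-biharmonic} if it satisfies \eqref{eq:jiang} and is not minimal, and \textit{pmc} if $H$ is parallel in the normal bundle.

The basic examples in the unit sphere $\mathbb{S}^n$ are the minimal submanifolds of a small hypersphere $\mathbb{S}^{n-1}(2)$, of curvature $2$ and radius $1/\sqrt2$ (see Caddeo, Montaldo and Oniciuc \cite{CMO}). Oniciuc \cite{On} showed that they are the only proper-biharmonic submanifolds with $|H|=1$. Every other pmc example has $m>2$, by a result of Balmu\c{s}, Montaldo and Oniciuc \cite{BMO}, and $|H|\leq\frac{m-2}{m}$, by a result of Balmu\c{s} and Oniciuc \cite{BO}.

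In \cite[Theorem 4.9]{FOR}, Fetcu, Oniciuc and Rosenberg found a similar gap in $\mathbb{S}^n\times\mathbb{R}$. They proved that a complete proper-biharmonic pmc submanifold $\Sigma^m$, $m\geq2$, with bounded second fundamental form and
\begin{equation}\label{eq:Cm}
|H|^2>C(m)=\frac{(m-1)(m^2+4)+(m-2)\sqrt{(m-1)(m-2)(m^2+m+2)}}{2m^3}
\end{equation}
is one of the basic examples, placed in a slice $\mathbb{S}^n\times\{t\}$. Their proof starts from a general formula of Simons type \cite{S} for $\Delta|A_H|^2$. Okumura's inequality, the study of an auxiliary polynomial, a lower bound for the Ricci curvature and the Omori--Yau maximum principle then show that $\Sigma^m$ lies in a slice, where the theorems on spheres quoted above apply. We know of no other proof, and Fetcu and Nardulli \cite[Proposition 7.7]{FN} recently used the same one in $\mathbb{C}P^n\times\mathbb{R}$. Related classification results for pmc submanifolds of low dimension in $\mathbb{S}^n\times\mathbb{R}$ can be found in \cite{FOP,MTU}.

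In this note we replace those steps by a pointwise argument. Let $A$ be the shape operator in the direction of $H/|H|$, and let $T$ be the tangent part of the unit vertical vector field. Before any contraction, the Simons formula is just
$$
\Delta A=m|H|\big(A^2-\id+\langle\cdot,T\rangle T\big).
$$
When $|H|$ is large, evaluating it on $T$ gives $T=0$, and pairing it with $A-\id$ then gives $A=\id$. The only estimate needed is read off from the value of $|A-\id|^2$. We assume nothing beyond \eqref{eq:jiang} and the fundamental equations of a submanifold. In particular, we do not use the theorems on spheres. The result is the following.

\begin{theoremA}
If a proper-biharmonic pmc submanifold $\Sigma^m$ of $\mathbb{S}^n\times\mathbb{R}$, $m\geq2$, has $|H|>\frac{m-1}{m}$, then it is minimal in a small hypersphere $\mathbb{S}^{n-1}(2)$ of a slice. In particular, $|H|=1$ and $m<n$.
\end{theoremA}

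This contains the gap theorem of \cite{FOR} (Corollary \ref{cor:FOR}), and the constant cannot be lowered (Remark \ref{rem:sharp}). The two lemmas that prove it also give the other main result of \cite{FOR}.

\begin{theoremB}[\cite{FOR}]
Every proper-biharmonic pmc surface in $\mathbb{S}^n(c)\times\mathbb{R}$ is either
\begin{enumerate}
\item minimal in a small hypersphere $\mathbb{S}^{n-1}(2c)$ of a slice; or
\item an open part of $\gamma\times\mathbb{R}$, where $\gamma$ is a circle of geodesic curvature $\sqrt c$ in a totally geodesic $\mathbb{S}^2(c)\subset\mathbb{S}^n(c)$.
\end{enumerate}
\end{theoremB}

\section{Preliminaries}

All submanifolds are connected, and they may be immersed. Let $\xi$ be the parallel unit vector field along the second factor of $\mathbb{S}^n\times\mathbb{R}$, and write $\hat X=X-\langle X,\xi\rangle\xi$ for the horizontal part of a vector $X$. The ambient curvature tensor is
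\begin{equation}\label{eq:barR}
\bar R(X,Y)Z=\langle\hat Y,Z\rangle\hat X-\langle\hat X,Z\rangle\hat Y.
\end{equation}

For a submanifold $\Sigma^m$, we denote by $\sigma$ the second fundamental form and by $A_U$ the shape operator of a normal vector $U$. We use local orthonormal frames $\{E_i\}$ of the tangent bundle and $\{E_\alpha\}$ of the normal bundle, and set $A_\alpha=A_{E_\alpha}$. Split $\xi=T+N$ into tangent and normal parts, and define the symmetric operator
$$
PX=X-\langle X,T\rangle T,
$$
so that $PX$ is the tangent part of $\hat X$. By \eqref{eq:barR}, the Gauss equation takes the form
\begin{equation}\label{eq:gauss}
R=R_P+\sum_\alpha R_{A_\alpha},\quad\text{where}\quad R_B(X,Y)Z=\langle BY,Z\rangle BX-\langle BX,Z\rangle BY.
\end{equation}

From now on, \textit{$\Sigma^m$ is a proper-biharmonic pmc submanifold of $\mathbb{S}^n\times\mathbb{R}$, with $m\geq2$}. Then $|H|$ is a positive constant, and we put
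$$
\nu=H/|H|\quad\text{and}\quad A=A_\nu.
$$
Thus $\trace A=m|H|$, while $\trace A_U=0$ for $U\perp\nu$. Differentiating $\bar\nabla_X\nu=-AX$ gives the Codazzi and Ricci equations for $\nu$:
\begin{equation}\label{eq:CR}
\bar R(X,Y)\nu=(\nabla_YA)X-(\nabla_XA)Y+\sigma(Y,AX)-\sigma(X,AY).
\end{equation}

The next lemma spells out the biharmonic equation. Its content is known (see \cite[Sections 3 and 4]{FOR}), and we include the proof.

\begin{lemma}\label{lem:basic}
The following hold on $\Sigma^m$:
\begin{enumerate}
\item $\nu\perp\xi$ and $AT=0$;
\item $|A|^2=m-|T|^2$, and $\trace(AA_U)=0$ for every normal vector $U\perp\nu$;
\item $(\nabla_XA)Y=(\nabla_YA)X$, $\Div A=0$, and $A$ commutes with every $A_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\langle\nu,\xi\rangle$. By \eqref{eq:barR},
$$
\rho:=\sum_i\bar R(E_i,\nu)E_i=-f\hat T-(m-|T|^2)\hat\nu=f(m\xi-T)-(m-|T|^2)\nu.
$$
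Since $\trace A$ is constant, contracting \eqref{eq:CR} shows that $\Div A=\sum_i(\nabla_{E_i}A)E_i$ equals the tangent part $\rho^\top=(m-1)fT$. Equation \eqref{eq:jiang} therefore reads
\begin{equation}\label{eq:bih}
\rho=\Delta\nu=-\rho^\top-\sum_i\sigma(E_i,AE_i).
\end{equation}
Its tangent part gives $\rho^\top=0$, that is, $\Div A=0$ and $fT=0$. On the open set where $f\neq0$ we then have $T=0$, and so $0=\Div T=\trace A_N=m|H|f$. Hence this set is empty. Now $0=X(f)=-\langle AX,T\rangle$ for all $X$, which proves (1).

The normal part of \eqref{eq:bih} becomes $\sum_i\sigma(E_i,AE_i)=(m-|T|^2)\nu$, which is (2). Finally, $\nu\perp\xi$ and \eqref{eq:barR} give $\bar R(X,Y)\nu=0$ for tangent $X$ and $Y$. The tangent and normal parts of \eqref{eq:CR} then yield the remaining claims in (3).
\end{proof}

\section{A Simons type formula for the shape operator}

We compute $\Delta A$ by the method of Nomizu and Smyth \cite{NS}. The formula below is a special case of the computation leading to \cite[Proposition 3.2]{FOR} and, when $T=0$, of \cite[Lemma 3.8]{BO}. The derivation is short because we use biharmonicity from the start, so that $A$ is a Codazzi tensor and $P$ can be treated as one more shape operator.

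\begin{proposition}\label{prop:simons}
The operator $A$ satisfies
\begin{equation}\label{eq:simons}
\Delta A=m|H|(A^2-P).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(3) and the Ricci identity,
$$
(\Delta A)X=\sum_i(\nabla^2_{E_i,X}A)E_i=\nabla_X(\Div A)+\sum_i[R(E_i,X),A]E_i,
$$
and $\Div A=0$. For any symmetric operator $B$ that commutes with $A$,
\begin{align*}
\sum_i[R_B(E_i,X),A]E_i&=BABX-\trace(AB)BX-AB^2X+(\trace B)ABX\\
&=(\trace B)ABX-\trace(AB)BX.
\end{align*}
We apply this to each term of \eqref{eq:gauss}, in a normal frame containing $\nu$. As $AT=0$, we have $AP=PA=A$, so $B=P$ contributes $(m-|T|^2)A-m|H|P$. Next, $B=A$ contributes $m|H|A^2-|A|^2A$. The other $A_\alpha$ contribute nothing, because $\trace A_\alpha=\trace(AA_\alpha)=0$. Since $|A|^2=m-|T|^2$, the sum is \eqref{eq:simons}.
\end{proof}

\section{The gap theorem}

Let $\lambda_1,\ldots,\lambda_m$ be the eigenvalues of $A$ at a point. From $\trace A=m|H|$ and $|A|^2=m-|T|^2$ we get
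\begin{equation}\label{eq:dist}
|A-\id|^2=\sum_{i=1}^m(\lambda_i-1)^2=2m(1-|H|)-|T|^2.
\end{equation}

We first evaluate \eqref{eq:simons} on $T$. Testing the Laplacian of a semidefinite tensor on a null vector is an idea familiar from Hamilton's work \cite{H}. The alternative $|T|\in\{0,1\}$ was obtained in \cite[Theorem 5.7]{FOR} under the different hypothesis $\nabla A=0$, also by exploiting $AT=0$.

\begin{lemma}\label{lem:null}
At any point where $A$ is positive semidefinite, $|T|=0$ or $|T|=1$.
\end{lemma}

\begin{proof}
Since $AT=0$ everywhere, $(\nabla_XA)T=-A\nabla_XT$. Using the symmetry of $A$ and $\nabla_XA$, and then \eqref{eq:simons}, we find
\begin{align*}
0=\langle\Delta(AT),T\rangle&=\langle(\Delta A)T,T\rangle+2\sum_i\langle\nabla_{E_i}T,(\nabla_{E_i}A)T\rangle+\langle\Delta T,AT\rangle\\
&=-m|H|\,|T|^2(1-|T|^2)-2\sum_i\langle\nabla_{E_i}T,A\nabla_{E_i}T\rangle.
\end{align*}
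As $|T|\leq1$, both terms in the last line are non-positive at the given point, so both vanish.
\end{proof}

Next we pair \eqref{eq:simons} with $A-\id$. This recovers what we need from \cite{BMO,BO,On}, with a factorization in place of Okumura's inequality. The last step of the proof is the classical argument for pseudo-umbilical pmc submanifolds (see \cite{C}).

\begin{lemma}\label{lem:slice}
If $T\equiv0$ and $|H|>\frac{m-2}{m}$, then $|H|=1$ and $\Sigma^m$ is minimal in a small hypersphere $\mathbb{S}^{n-1}(2)$ of a slice.
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, $|A-\id|^2$ is a constant smaller than $4$, so $\lambda_i>-1$ for all $i$. Since $P=\id$, equation \eqref{eq:simons} gives
$$
0=\frac12\Delta|A-\id|^2=|\nabla A|^2+m|H|\sum_{i=1}^m(\lambda_i-1)^2(\lambda_i+1).
$$
Hence $A=\id$ and $|H|=1$.

As $T$ is the gradient of the height function, $\Sigma^m$ lies in a slice $\mathbb{S}^n\subset\mathbb{R}^{n+1}$. Let $x$ be its position vector. Then $d\nu=-dx$, so $v=x+\nu$ is a constant vector, with $|v|^2=2$ and $\langle x,v\rangle=1$. Thus $\Sigma^m$ lies in the hypersphere $\{y\in\mathbb{S}^n:\langle y,v\rangle=1\}$, of radius $1/\sqrt2$. The vector $H=v-x$ is normal to this hypersphere at $x$, so $\Sigma^m$ is minimal in it.
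\end{proof}

\begin{theorem}\label{thm:gap}
If a proper-biharmonic pmc submanifold $\Sigma^m$ of $\mathbb{S}^n\times\mathbb{R}$, $m\geq2$, has $|H|>\frac{m-1}{m}$, then it is minimal in a small hypersphere $\mathbb{S}^{n-1}(2)$ of a slice. In particular, $|H|=1$ and $m<n$.
\end{theorem}

\begin{proof}
Suppose that $T\neq0$ at some point. Since $AT=0$, we may take $\lambda_m=0$ there, and \eqref{eq:dist} becomes
$$
|T|^2+\sum_{i=1}^{m-1}(\lambda_i-1)^2=2m(1-|H|)-1<1.
$$
Then $0<|T|<1$ and $\lambda_1,\ldots,\lambda_{m-1}>0$, which contradicts Lemma \ref{lem:null}. So $T\equiv0$, and Lemma \ref{lem:slice} applies.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.9]{FOR}}]\label{cor:FOR}
The conclusions of Theorem \ref{thm:gap} hold for every proper-biharmonic pmc submanifold $\Sigma^m$, $m\geq2$, that satisfies \eqref{eq:Cm}, and in particular for the complete ones with $|\sigma|$ bounded.
\end{corollary}

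\begin{proof}
The radicand in \eqref{eq:Cm} equals $(m-2)^2(m+1)^2+4m(m-2)$. Therefore
\[
C(m)\geq\frac{(m-1)(m^2+4)+(m-2)^2(m+1)}{2m^3}=\frac{(m-1)^2+1}{m^2}>\Big(\frac{m-1}{m}\Big)^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The constant in Theorem \ref{thm:gap} is optimal for all $2\leq m\leq n$, even among complete submanifolds with $|\sigma|$ bounded. Consider the cylinder $\mathbb{S}^{m-1}(2)\times\mathbb{R}$ in a totally geodesic $\mathbb{S}^m\times\mathbb{R}$, which appears in \cite[Corollary 4.6]{FOR}. It has $T=\xi$ and principal curvatures $1,\ldots,1,0$. Hence it is pmc, it satisfies \eqref{eq:bih}, and its mean curvature is $|H|=\frac{m-1}{m}$.
\end{remark}

\section{Biharmonic pmc surfaces}

For $m=2$, the two lemmas of the previous section can be used with no assumption on $|H|$.

\begin{theorem}[{\cite[Theorem 5.6]{FOR}}]\label{thm:surfaces}
Every proper-biharmonic pmc surface in $\mathbb{S}^n(c)\times\mathbb{R}$ is either
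\begin{enumerate}
\item minimal in a small hypersphere $\mathbb{S}^{n-1}(2c)$ of a slice; or
\item an open part of $\gamma\times\mathbb{R}$, where $\gamma$ is a circle of geodesic curvature $\sqrt c$ in a totally geodesic $\mathbb{S}^2(c)\subset\mathbb{S}^n(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
After a homothety we may assume $c=1$. If $T\equiv0$, Lemma \ref{lem:slice} gives (1).

Assume that $T\not\equiv0$. Wherever $T\neq0$, the eigenvalues of $A$ are $0$ and $2|H|>0$, so $|T|=1$ by Lemma \ref{lem:null}. By connectedness, $T=\xi$ everywhere, and then $4|H|^2=|A|^2=1$. Locally the surface is thus an open part of $\gamma\times\mathbb{R}$, for a unit speed curve $\gamma$ in $\mathbb{S}^n$ with $A\gamma'=\gamma'$. Since $\sigma(\xi,\xi)=0$, we have
$$
\bar\nabla_{\gamma'}\gamma'=\sigma(\gamma',\gamma')=2H=\nu\quad\text{and}\quad\bar\nabla_{\gamma'}\nu=-\gamma'.
$$
These are the Frenet equations of a circle of geodesic curvature $1$ in a totally geodesic $\mathbb{S}^2$. Two circles that share an arc coincide, so by connectedness a single circle serves for the whole surface. This is (2).
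\end{proof}

\end{document}
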